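\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\pp}{\mathsf p}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title[Lubrication approximation with partial wetting]{Lubrication approximation for droplets with partial wetting: large data, optimal rate and all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

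\begin{document}

\begin{abstract}
We justify the thin-film equation with linear mobility and nonzero contact angle as the limit of Darcy's flow with a moving contact line, for two- and three-dimensional droplets of arbitrary smooth shape. On every compact part of the lifespan of the thin film, the Darcy flow with contact angle $\arctan\ep$ exists and stays within $O(\ep^2)$ of it, up to the contact line. This rate is optimal. If the thin film relaxes to equilibrium, then the Darcy flow is global, it converges exponentially to a spherical cap, and the error bound is uniform in time. The proof combines a parabolic theory that is uniform in $\ep$ with a relative energy estimate.
\end{abstract}

\subjclass[2020]{35R35, 35K65, 35B25, 35B40, 76A20, 76D08, 76D27}
\keywords{Thin-film equation, Darcy's law, Hele-Shaw flow, lubrication approximation, moving contact line, partial wetting, stability.}
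\maketitle

\section{Introduction}

Let $d\in\{1,2\}$ and consider the free boundary problem
\begin{subequations}\label{tfe}
\begin{align}
u_t+\dv(u\nabla\Delta u)&=0 &&\text{in } B(t)=\{u(t)>0\}\subset\R^d,\\
u=0,\quad|\nabla u|&=1 &&\text{on }\partial B(t),\\
\mathrm v&=\nu\cdot\nabla\Delta u &&\text{on }\partial B(t),
\end{align}
\end{subequations}
where $\nu$ is the outer normal and $\mathrm v$ is the normal speed of the contact line $\partial B(t)$. This is the thin-film equation with linear mobility in the partial wetting regime.

Problem \eqref{tfe} is meant to approximate a droplet in $\R^{d+1}$ which moves by Darcy's law, is driven by surface tension, and meets a flat substrate at a small angle $\theta$. Put $\ep=\tan\theta$, and write the height of the droplet as $\ep u$, its pressure as $\ep P$ and the physical time as $t/\ep$. The full model then reads
\begin{subequations}\label{darcy}
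\begin{align}
\Delta_xP+\ep^{-2}P_{zz}&=0 &&\text{in }\Omega(t)=\{0<z<u(t,x)\},\label{da}\\
P_z&=0 &&\text{on }\{z=0\},\\
P&=-\dv\frac{\nabla u}{\sqrt{1+\ep^2|\nabla u|^2}} &&\text{on }\{z=u\},\label{dc}\\
u_t&=\nabla u\cdot\nabla_xP-\ep^{-2}P_z &&\text{on }\{z=u\},\\
u=0,\quad|\nabla u|&=1 &&\text{on }\partial B(t).
\end{align}
\end{subequations}
Formally, $P$ becomes independent of $z$ as $\ep\to0$, and \eqref{darcy} turns into \eqref{tfe}. We therefore regard \eqref{tfe} as the case $\ep=0$ of \eqref{darcy}. The limit is singular: a nonlocal third-order problem on a domain with an edge becomes a degenerate fourth-order equation.

For $d=1$, weak solutions of \eqref{tfe} were constructed in \cite{Otto}, and relaxation to a wedge was proved in \cite{Ess}. Majdoub, Masmoudi and Tayachi \cite{MMT} treated finite mass. They showed that a global smooth solution which starts near the stationary parabola converges to it exponentially. For $d\geq2$ and quadratic mobility, see \cite{Deg}. Darcy's flow with contact points was studied in \cite{BF,KM1,KM2} and, with a dynamic contact law, in \cite{BCG}. For recent work on viscous fluids with contact lines, see \cite{GKLMS,GTY}.

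The lubrication approximation has been justified for films without contact line in \cite{GP,MP}. Giacomelli and Otto \cite{GO2} justified it for planar droplets, with weak solutions and a zero contact angle in the limit. The closest result to ours is that of Kn\"upfer and Masmoudi \cite{KM1,KM2}. They obtained bounds for \eqref{darcy} that are uniform in $\ep$, and convergence to \eqref{tfe}, for $d=1$ and perturbations of a wedge or a parabola. For \eqref{darcy} we know of no earlier convergence result for three-dimensional droplets, for large data, or with a rate.

Our goal is to show that \eqref{tfe} describes \eqref{darcy} for as long as the thin film stays regular, including the whole relaxation to equilibrium. Both problems conserve $\int u\,dx$ and $\int xu\,dx$. Both are invariant under translations and under $u\mapsto k^{-1}u(k^3t,kx)$. We call $u$ \emph{normalized} if these two integrals agree with those of the paraboloid
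$$u_0^\infty(x)=\tfrac12(1-|x|^2)_+ .$$
The normalized spherical cap, which is a stationary solution of \eqref{darcy}, is
\begin{equation}\label{cap}
u^\infty_\ep(x)=\frac{a_\ep^2-|x|^2}{a_\ep+\sqrt{a_\ep^2+\ep^2(a_\ep^2-|x|^2)}}\quad(|x|\le a_\ep),\qquad a_\ep=1+\frac{\ep^2}{(d+1)(d+4)}+O(\ep^4).
\end{equation}

A \emph{profile} is a continuous function $u\geq0$ on $\R^d$ such that $B_u=\{u>0\}$ is a bounded connected $C^1$ domain, $u\in C^1(\overline{B_u})$, and Young's law $|\nabla u|=1$ holds on $\partial B_u$. It is \emph{smooth} if $B_u$ and $u|_{\overline{B_u}}$ are $C^\infty$. We compare profiles by
$$\dist(u,\tilde u)=\inf_\psi\Big(\|\psi-\mathrm{id}\|_{C^1(\overline{B_{\tilde u}})}+\|u\circ\psi-\tilde u\|_{C^1(\overline{B_{\tilde u}})}\Big),$$
where $\psi$ runs over the $C^1$ diffeomorphisms from $\overline{B_{\tilde u}}$ onto $\overline{B_u}$. This quantity controls the heights, the slopes and the contact lines. Strong solutions are defined in Definition \ref{strong}. Their free surface is continuous in time with values in $H^{5/2}$, and for $\ep=0$ also $\sqrt u\,\nabla^3u\in L^2$.

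Our main results are the following two theorems.

\begin{theo}\label{T1}
Let $u_0$ be a smooth profile. Then \eqref{tfe} has a unique maximal strong solution $u$ with $u(0)=u_0$, defined on an interval $[0,T_*)$ with $0<T_*\leq\infty$. For every $T<T_*$ there exist $\ep_0,C>0$ such that, for $0<\ep\leq\ep_0$, problem \eqref{darcy} has a unique strong solution $u^\ep$ on $[0,T]$ with $u^\ep(0)=u_0$, and
\begin{equation}\label{rate}
\dist\big(u^\ep(t),u(t)\big)\leq C\ep^2,\qquad 0\leq t\leq T.
\end{equation}
\end{theo}

\begin{theo}\label{T2}
Suppose in addition that $u_0$ is normalized, that $T_*=\infty$, and that $\dist(u(t),u_0^\infty)\to0$ as $t\to\infty$. Then there exist $\ep_0,C,t_1>0$ such that, for $0<\ep\leq\ep_0$, the solution $u^\ep$ is global and \eqref{rate} holds for all $t\geq0$. Moreover, with $u^0=u$ and with $\gamma>0$ depending only on $d$,
\begin{equation}\label{decay}
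\dist\big(u^\ep(t),u_\ep^\infty\big)\leq C{\rm e}^{-\gamma t},\qquad t\geq t_1,\quad0\leq\ep\leq\ep_0.
\end{equation}
\end{theo}

Neither theorem requires $u_0$ to be close to equilibrium. When it is close, the hypotheses of the second one hold automatically.

\begin{cor}\label{C1}
There is $c_0>0$ such that Theorem \ref{T2} applies to every smooth normalized profile with
$$\dist(u_0,u_0^\infty)+\int_{B_{u_0}}u_0|\nabla\Delta u_0|^2\,dx<c_0.$$
\end{cor}

On the contact line $u_t$ equals the normal speed. So the next statement shows that \eqref{tfe} also predicts this speed to second order.

\begin{cor}\label{C2}
For $0<t\leq T$ in Theorem \ref{T1}, and for all $t>0$ in Theorem \ref{T2}, there is a diffeomorphism $\psi:\overline{B_{u(t)}}\to\overline{B_{u^\ep(t)}}$ such that
$$|\psi-\mathrm{id}|+\min(t,1)\,|u^\ep_t\circ\psi-u_t|\leq C\ep^2\quad\text{on }\overline{B_{u(t)}}.$$
\end{cor}

\begin{rem}\label{sharp}
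The rate $\ep^2$ is optimal. For $u_0=u_0^\infty$ the thin film does not move. By Proposition \ref{stab} below, the contact line of $u^\ep(t)$ lies within $C\ep^2{\rm e}^{-\gamma t}$ of $\{|x|=a_\ep\}$. Hence \eqref{cap} gives $\dist(u^\ep(t),u(t))\geq c\ep^2$ for all large $t$ and small $\ep$.
\end{rem}

\begin{rem}
For $d=1$ and $\ep=0$, Corollary \ref{C1} gives relaxation as in \cite{MMT}, without assuming that a global solution exists. Its smallness condition is half a derivative stronger than the one in \cite{MMT}. We make no claim about times beyond a singularity of the thin film.
\end{rem}

The proof treats \eqref{darcy} as a gradient flow, as in \cite{GO1}, in coordinates where Young's law is a natural boundary condition. The pressure is only required to have finite energy, so no regularity theory at the edge of $\Omega(t)$ is needed. The idea of using sums of Sobolev spaces to pass from third to fourth order is due to \cite{KM1,KM2}. Here the relevant sum is exactly the trace space of the pressure, and the estimates that are uniform in $\ep$ follow from two endpoint cases. We also use H\"older spaces with a weight at $t=0$ as in \cite{Lun}, the parameter trick of \cite{Ang}, nonlinear interpolation in the spirit of \cite{Tar}, the shallow-water corrector for the Dirichlet--Neumann operator \cite{Lan}, and a relative energy (compare \cite{FHLS}).

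Section 2 rewrites both problems on a fixed domain. Section 3 collects the elliptic, nonlinear and parabolic estimates. Local solutions are constructed in Section 4, the energy estimate is derived in Section 5, and the main results are proved in Section 6. We write $A\lesssim B$ for $A\leq CB$ with $C$ independent of $\ep$, and $A\approx B$ if $A\lesssim B\lesssim A$. Throughout, $0\le\ep\leq1$.

\section{Reformulation of the problem}

A \emph{chart} consists of a smooth profile $u_*$, with $B=B_{u_*}$, and a smooth diffeomorphism $\Psi=(\phi,U)$ from $\overline B\times(-r_0,r_0)$ onto a relatively open subset of $\R^d\times[0,\infty)$, such that
$$\Psi(y,0)=(y,u_*(y)),\qquad\det D\Psi=1.$$
Every smooth profile carries a chart. To build one, flow its graph along an outward transversal vector field tangent to $\{z=0\}$, and reparametrize each flow line so that the Jacobian becomes $1$. Note that $U=u_*m$ with $m$ smooth and positive.

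For $h\in C^1(\overline B)$ with $|h|<r_0$, set $\phi_h=\phi(\cdot,h(\cdot))$ and $m_h=m(\cdot,h(\cdot))$. We call $h$ \emph{admissible} if $\phi_h$ is injective and $\det D\phi_h>0$. This is an open condition in $C^1$. The surface $\Psi(y,h(y))$ is then the graph of $u_h=(u_*m_h)\circ\phi_h^{-1}$, which we extend by zero. We write $\Omega_h=\{0<z<u_h\}$ and $\Omega_*=\{0<z<u_*\}$. Since $\det D\Psi=1$, along any path of admissible functions we have
\begin{equation}\label{ut}
(\partial_tu_h)\circ\phi_h\,\det D\phi_h=h_t.
\end{equation}
Consequently, if $h$ and $\tilde h$ are close in $C^1$ and $\varphi$ is continuous,
\begin{equation}\label{vol}
\int\varphi\,(u_h-u_{\tilde h})\,dx=\int_B\int_{\tilde h(y)}^{h(y)}\varphi(\phi(y,r))\,dr\,dy.
\end{equation}

\subsection*{The energy}
Let
$$e_\ep(\xi)=\ep^{-2}\big((1+\ep^2|\xi|^2)^{1/2}-(1+\ep^2)^{-1/2}\big),\qquad e_0(\xi)=\tfrac12(|\xi|^2+1).$$
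This is a smooth function of $(\ep^2,\xi)$. The energy is
$$\E_\ep(h)=\int_{\phi_h(B)}e_\ep(\nabla u_h)\,dx=\int_BF_\ep(y,h,\nabla h)\,dy,$$
where $F_\ep(y,r,\xi)=n_z\,e_\ep(-n_x/n_z)$ and $(n_x,n_z)=\operatorname{cof}(D\Psi)(-\xi,1)$. The Hessian of the function $n\mapsto n_ze_\ep(-n_x/n_z)$ is nonnegative and degenerates only in the radial direction. As $\xi$ varies, $n$ moves in an affine hyperplane which misses the origin. Hence $\partial_\xi^2F_\ep$ is positive definite. By \eqref{ut}, the first variation is
$$\langle\E_\ep'(h),\zeta\rangle=\int_B\pp_\ep(h)\zeta+\int_{\partial B}\mathsf b_\ep(h)\zeta,\qquad\pp_\ep(h)=\partial_rF_\ep-\dv\partial_\xi F_\ep=-\big(\dv\nabla e_\ep(\nabla u_h)\big)\circ\phi_h .$$
Here $\mathsf b_\ep(h)=\partial_\xi F_\ep\cdot\nu$ is a positive multiple of $e_\ep(\xi)-\xi\cdot\nabla e_\ep(\xi)$ at $\xi=\nabla u_h$, and this expression vanishes exactly when $|\xi|=1$. Thus $\pp_\ep(h)$ is the boundary pressure in \eqref{dc}, and for every $\ep$ Young's law is equivalent to $\E_\ep'(h)=\pp_\ep(h)$.

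\subsection*{The function spaces}
Put $V=H^1(B)$ and $\dot V=\{w\in V:\int w=0\}$. Define
\begin{gather*}
\|p\|_{Y_0}^2=\int_Bu_*(p^2+|\nabla p|^2),\qquad
\|p\|_{Y_\ep}^2=\inf_{p=p_0+p_1}\Big(\|p_0\|_{Y_0}^2+\frac1\ep\|p_1\|_{H^{1/2}}^2\Big)\quad(\ep>0),\\
\|h\|_{D_\ep}^2=\|h\|_V^2+\|\nabla^2h\|_{Y_\ep}^2 .
\end{gather*}
We write $\dot Y_\ep=Y_\ep/\R$ and $\Z_\ep=Y_\ep\times H^1(\partial B)$, where $H^1(\partial B)=\R^2$ if $d=1$. A pair $(q,b)\in\Z_\ep$ is identified with the functional $\zeta\mapsto\int_Bq\zeta+\int_{\partial B}b\zeta$ in $V^*$.

The space $Y_0$ consists of the $z$-independent elements of $H^1(\Omega_*)$, and $\Omega_*$ is a Lipschitz domain. Hence, uniformly in $\ep$,
$$V\subset Y_0\subset Y_\ep\subset H^{1/2}\subset L^4,\qquad D_0\subset D_\ep\subset H^{5/2}\subset C^1(\overline B),$$
and, using $H^{17/8}\subset C^1(\overline B)$,
\begin{equation}\label{interp}
\|w\|_{C^1}\lesssim\|w\|_V^{1/4}\|w\|_{D_\ep}^{3/4},\qquad\|w\|_{L^2}^2\lesssim\|w\|_V\|w\|_{Y_\ep^*}.
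\end{equation}
For fixed $\ep>0$ we have $Y_\ep=H^{1/2}$ and $D_\ep=H^{5/2}$ as sets. Smooth functions are dense in $Y_\ep$. For $\ep=0$, approximate in $H^1(\Omega_*)$ and take vertical means.

For $\ep>0$ and $p\in Y_\ep$, the \emph{harmonic extension} of $p$ is the minimizer $P\in H^1(\Omega_h)$ of $\int|\nabla_xP|^2+\ep^{-2}P_z^2$ among the functions with trace $p\circ\phi_h^{-1}$ on $\{z=u_h\}$. For $\ep=0$ it is $P=p\circ\phi_h^{-1}$, and terms containing $P_z$ are omitted. The Dirichlet--Neumann operator $\Lambda_\ep(h):Y_\ep\to Y_\ep^*$ is given by
\begin{equation}\label{DN}
\langle\Lambda_\ep(h)p,\zeta\rangle=\int_{\Omega_h}\nabla_xP\cdot\nabla_x\Phi+\ep^{-2}P_z\Phi_z ,
\end{equation}
where $P$ and $\Phi$ extend $p$ and $\zeta$, and at least one of the two extensions is harmonic.

\begin{defi}\label{strong}
A \emph{strong solution} of \eqref{darcy}, $\ep\geq0$, is a family of profiles $u(t)$ with the following two properties. First, near each time, $u(t)=u_{h(t)}$ in some chart, with $h$ continuous into $D_\ep$. Second,
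\begin{equation}\label{weak}
\frac d{dt}\int u\varphi\,dx=-\int_{\Omega(t)}\nabla_xP\cdot\nabla\varphi\qquad\text{for all }\varphi\in C^1(\R^d),
\end{equation}
where $P$ is the harmonic extension of $\pp_\ep(h)$.
\end{defi}

By Lemma \ref{chart} below, the choice of chart does not matter. Our solutions will have $h_t\in C^1(\overline B)$ for $t>0$, so the contact line has a continuous speed. For instance, if $d=1$ and $\ep=0$, then $u_{xxx}=-u^{-1}\int_{-\infty}^x u_t$ tends to the contact point velocity $-u_t/u_x$.

\begin{prop}\label{reform}
Let $h$ be continuous into $D_\ep$, admissible, and satisfy Young's law. Then \eqref{weak} holds if and only if $h$ is $C^1$ into $Y_\ep^*$ and
\begin{equation}\label{eq}
h_t+\Lambda_\ep(h)\pp_\ep(h)=0.
\end{equation}
Strong solutions conserve $\int u$ and $\int xu$.
\end{prop}

\begin{proof}
By Lemmas \ref{trace} and \ref{nonlin} below, $\Lambda_\ep(h)\pp_\ep(h)$ is continuous into $Y_\ep^*$. Fix $s$ and put $\delta h=h(t)-h(s)$. If $\zeta=\varphi\circ\phi_{h(s)}$, then \eqref{vol} gives
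$$\int\varphi\,(u(t)-u(s))\,dx=\int_B\zeta\,\delta h\,dy+O\big(\|\varphi\|_{C^1}\|\delta h\|_{L^2}^2\big).$$
Every $\zeta\in C^1(\overline B)$ arises in this way with $\|\varphi\|_{C^1}\lesssim\|\zeta\|_{C^1}$. In either formulation, one of the two integrals is $O(|t-s|\,\|\varphi\|_{C^1})$. The choice $\zeta=\delta h$ then yields $\|\delta h\|_{L^2}^2=o(|t-s|)$. So the two integrals have the same derivative at $t=s$, and the equivalence follows from \eqref{DN} and density.

Taking $\varphi=1$ gives conservation of mass. For $\varphi=x_i$ and $p=-\dv\nabla e_\ep(\nabla u)$, the divergence theorem and Young's law give
$$-\int_{\Omega(t)}\partial_iP=\int_{B(t)}p\,\partial_iu=\int_{\partial B(t)}\big(e_\ep(\nabla u)-\nabla u\cdot\nabla e_\ep(\nabla u)\big)\nu_i=0.\qedhere$$
\end{proof}

\section{Useful tools}

We fix a chart and an admissible \emph{base point} $\bar h\in D_0$ which satisfies Young's law. Constants may depend on both. A map is called \emph{uniformly smooth} if it is smooth and each of its derivatives is bounded independently of $\ep$.

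We first identify $Y_\ep$ as the space of boundary pressures. Let
$$\|P\|_{\mathcal W_\ep}^2=\int_{\Omega_*}P^2+|\nabla_yP|^2+\ep^{-2}P_z^2,\qquad\mathcal W_0=Y_0.$$

\begin{lem}\label{trace}
We have $\|p\|_{Y_\ep}\approx\inf\{\|P\|_{\mathcal W_\ep}:P=p\text{ on }\{z=u_*\}\}$. For $h$ in a $C^1$-neighbourhood of an admissible function,
$$\langle\Lambda_\ep(h)p,p\rangle\approx\|p\|_{\dot Y_\ep}^2 .$$
Both $\Lambda_\ep(h):Y_\ep\to Y_\ep^*$ and the harmonic extension, pulled back to a map $Y_\ep\to\mathcal W_\ep$, are uniformly smooth functions of $h\in C^1$.
\end{lem}

\begin{proof}
The first claim is trivial for $\ep=0$, so let $\ep>0$. Given $p=p_0+p_1$, extend $p_1$ to $G\in H^1(B\times\R_+)$. Then $P=p_0(y)+G(y,\ep(u_*(y)-z))$ satisfies
$$\|P\|_{\mathcal W_\ep}^2\lesssim\|p_0\|_{Y_0}^2+\ep^{-1}\|p_1\|^2_{H^{1/2}}.$$
Conversely, let $P$ have trace $p$ and vertical mean $\bar P$. Then
\begin{equation}\label{mean}
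p-\bar P=\frac1{u_*}\int_0^{u_*}zP_z\,dz,\qquad u_*\nabla\bar P=\int_0^{u_*}\nabla_yP\,dz+(p-\bar P)\nabla u_* ,
\end{equation}
so $\|\bar P\|_{Y_0}\lesssim\|P\|_{\mathcal W_\ep}$. Put $P'=(z/u_*)(P-\bar P)$. Poincar\'e's inequality on vertical segments gives $\|P'\|_{\mathcal W_\ep}\lesssim\|P\|_{\mathcal W_\ep}$. Extend $P'$ by zero to $z<0$ and set $G(y,s)=P'(y,u_*(y)-s/\ep)$. Then $G$ has trace $p-\bar P$ at $s=0$, and $\|G\|_{H^1(B\times\R_+)}^2\lesssim\ep\|P\|_{\mathcal W_\ep}^2$. This proves the first claim.

The map $(y,z)\mapsto(\phi_h(y),zm_h(y))$ sends $\Omega_*$ onto $\Omega_h$. It transforms $(\nabla_x,\ep^{-1}\partial_z)$ into $\mathcal M\,(\nabla_y,\ep^{-1}\partial_z)$, where $\mathcal M$ is an invertible matrix depending smoothly on $(y,z,h,\nabla h,\ep)$, including at $\ep=0$. The other claims now follow from Poincar\'e's inequality in $H^1(\Omega_*)$ and the Lax--Milgram lemma.
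\end{proof}

Let $\mathbb M=\{a:a,\nabla a\in Y_0\}\subset H^{3/2}(B)$. This is the space of $z$-independent elements of $H^2(\Omega_*)$. Since $d+1\leq3$, it is an algebra on which smooth functions act, and it multiplies $Y_0$. In the same way, $H^{3/2}(B)$ is an algebra on which smooth functions act, and it multiplies $H^{1/2}(B)$.

Cover $B$ by Whitney balls $Q$ of radius $\ell_Q$, so that the balls $2Q\subset B$ have bounded overlap and $u_*\approx\ell_Q$ on $2Q$. Let $a\in W^{1,4}(B)$ be a uniformly elliptic matrix. The interior $H^2$ regularity theorem \cite[Chapter 3]{LU}, after rescaling, gives
\begin{equation}\label{int}
\|\nabla^2v\|_{L^2(Q)}\lesssim\|\dv(a\nabla v)\|_{L^2(2Q)}+\ell_Q^{-1}\|\nabla v\|_{L^2(2Q)}.
\end{equation}

\begin{lem}\label{ell}
Let $\langle Lw,\zeta\rangle=\int_Ba\nabla w\cdot\nabla\zeta+b\cdot(w\nabla\zeta+\zeta\nabla w)+cw\zeta$, where $a,b,c\in\mathbb M$ and $a$ is symmetric and uniformly elliptic. If $w\in V$ and $Lw\in\Z_\ep$, then $w=w_0+w_1$, with $w_1=0$ if $\ep=0$, and
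$$\|w\|_{D_\ep}\lesssim\|w_0\|_{D_0}+\ep^{-1/2}\|w_1\|_{H^{5/2}}\lesssim\|Lw\|_{\Z_\ep}+\|w\|_V.$$
\end{lem}

\begin{proof}
Choose $K$ so that $L+K$ is coercive on $V$. We claim that $(L+K)^{-1}$ is bounded from $\Z_1=H^{1/2}\times H^1(\partial B)$ to $H^{5/2}$, and from $\Z_0$ to $D_0$. The lemma follows by splitting the interior part of $(L+K)w$ as in the definition of $Y_\ep$.

For smooth coefficients the first claim is classical \cite{LM}. Freezing the coefficients gives
$$\|w\|_{H^{5/2}}\leq C_0\|Lw\|_{\Z_1}+C_1\|w\|_{L^2},$$
where $C_0$ depends only on $B$ and on the ellipticity bounds of $a$. Indeed, refining the partition of unity only produces lower-order terms, which go into $C_1$. The operator $L:H^{5/2}\to\Z_1$ depends continuously on $a,b,c\in H^{3/2}$. Approximating the coefficients by smooth ones, we therefore get the same estimate for $L$, with $2C_0$ in place of $C_0$. Coercivity removes the last term, and the method of continuity gives the first claim.

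Now let $(L+K)w\in\Z_0$ have norm one, so that $\|w\|_{H^{5/2}}\lesssim1$. Put $v=\partial_kw$. We differentiate the equation and use $\nabla a,\nabla b,\nabla^2w\in L^4$ and $\nabla w\in L^\infty$. This gives $\dv(a\nabla v)=G$ with $\|\sqrt{u_*}\,G\|_{L^2}\lesssim1$. Apply \eqref{int} to $v-\xi_Q\cdot y$, where $\xi_Q$ is the mean of $\nabla v$ on $2Q$:
$$\ell_Q\|\nabla^2v\|_{L^2(Q)}^2\lesssim\ell_Q\|G\|_{L^2(2Q)}^2+\|\nabla a\|_{L^4(2Q)}^2\|\nabla v\|_{L^4(2Q)}^2+\iint_{2Q\times2Q}\frac{|\nabla v(y)-\nabla v(y')|^2}{|y-y'|^{d+1}}.$$
Summing over $Q$ gives $\|\sqrt{u_*}\,\nabla^3w\|_{L^2}\lesssim1$.
\end{proof}

Applied to the Neumann Laplacian, Lemma \ref{ell} shows that every $w\in D_\ep$ splits as
\begin{equation}\label{split}
w=w_0+w_1,\qquad\|w_0\|_{D_0}+\ep^{-1/2}\|w_1\|_{H^{5/2}}\lesssim\|w\|_{D_\ep}.
\end{equation}

\begin{lem}\label{nonlin}
Let $N(h)=G_1(y,h,\nabla h)\nabla^2h+G_2(y,h,\nabla h)$ with $G_1,G_2$ smooth. Then $N$ is uniformly smooth from a ball $\U_\ep\subset D_\ep$ centred at $\bar h$, of radius independent of $\ep$, into $Y_\ep$. For fixed $\ep>0$, $N$ is also smooth near every admissible element of $H^{5/2}$.
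\end{lem}

\begin{proof}
By the properties of $\mathbb M$ and $H^{3/2}$, the map $N$ is smooth, with bounded derivatives on small balls, both from $D_0$ to $Y_0$ and from $H^{5/2}$ to $H^{1/2}$. Split $h-\bar h=h_0+h_1$ and unit vectors $v^j=v^j_0+v^j_1$ of $D_\ep$ as in \eqref{split}. Then $N^{(k)}(\bar h+h_0)[v_0^1,\dots,v_0^k]$ is bounded in $Y_0$. By the mean value theorem, it differs from $N^{(k)}(h)[v^1,\dots,v^k]$ by $O(\ep^{1/2})$ in $H^{1/2}$.
\end{proof}

From now on $L=\E_0''(\bar h)$. By Lemma \ref{nonlin} and the trace theorem, $\E_\ep':\U_\ep\to\Z_\ep$ is uniformly smooth. So is $\ep^{-2}(\E'_\ep-\E'_0)$. Hence, for $h\in\U_\ep$,
\begin{equation}\label{hess}
\|\E_\ep''(h)-L\|_{D_\ep\to\Z_\ep}+\|\E_\ep''(h)-L\|_{V\to V^*}\lesssim\|h-\bar h\|_{D_\ep}+\ep^2.
\end{equation}
Directly from the form of $\E_\ep$, for $k\geq2$,
\begin{equation}\label{multi}
\big|\E_\ep^{(k)}(h)[w_1,\dots,w_k]\big|\lesssim\|w_1\|_V\|w_2\|_V\prod_{j\geq3}\|w_j\|_{C^1}.
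\end{equation}
Ellipticity and \eqref{interp} give G\aa rding's inequality
\begin{equation}\label{garding}
\langle\E_\ep''(h)w,w\rangle\geq c\|w\|_V^2-C\|w\|_{Y_\ep^*}^2,
\end{equation}
and the same for $L$. Now take $\ep$ and the radius of $\U_\ep$ small. Let $h,\tilde h\in\U_\ep$ satisfy Young's law, and put $w=h-\tilde h$ and $q=\pp_\ep(h)-\pp_\ep(\tilde h)$. Then $|\int q|\lesssim\|w\|_V$ by \eqref{multi}. Lemma \ref{ell} and \eqref{hess} therefore give
\begin{equation}\label{diff}
\|w\|_{D_\ep}\lesssim\|q\|_{\dot Y_\ep}+\|w\|_V.
\end{equation}

Large deformations require several charts. We mark the quantities of a second chart by a hat.

\begin{lem}\label{chart}
Let $g\in D_\ep$ be admissible, and suppose that $u_g$ is represented by $\hat g$ in a second chart. The transition map $h\mapsto\hat h$ is defined for $h$ near $g$ in $C^1$. It is continuous from $D_\ep$ to $\hat D_\ep$, and $\|\hat h-\hat g\|_{\hat V}\lesssim\|h-g\|_V$. If $g\in D_0$ and $\|h^\ep-g\|_{D_\ep}\to0$ as $\ep\to0$, then also $\|\hat h^\ep-\hat g\|_{\hat D_\ep}\to0$.
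\end{lem}

\begin{proof}
Write $\hat\Psi^{-1}\Psi(y,h(y))=(\pi_h(y),\hat h(\pi_h(y)))$. The map $\pi_h$ is a $C^1$ diffeomorphism between the two reference domains. By the chain rule,
$$(\hat h,\nabla\hat h)\circ\pi_h=G(y,h,\nabla h),\qquad\nabla^2\hat h=N(h)\circ\pi_h^{-1},$$
with $G$ smooth and $N$ as in Lemma \ref{nonlin}. Let $S=(\hat g,\nabla\hat g)\in W^{1,4}$. Integrating along the segment from $g$ to $h$ gives
$$\|S\circ\pi_h-S\circ\pi_g\|_{L^2}\lesssim\|\nabla S\|_{L^4}\|h-g\|_{L^4},$$
and the estimate in $V$ follows. Composition with $\pi_h^{-1}$ is bounded on $Y_0$ and on $H^{1/2}$, hence uniformly on $Y_\ep$. Now write
$$\nabla^2(\hat h-\hat g)=\big(N(h)-N(g)\big)\circ\pi_h^{-1}+\big(N(g)\circ\pi_h^{-1}-N(g)\circ\pi_g^{-1}\big).$$
The first term is $O(\|h-g\|_{D_\ep})$ in $\hat Y_\ep$. By density of smooth functions, the second tends to zero as $h\to g$ in $C^1$. This convergence holds in $\hat Y_\ep$, and in $\hat Y_0$ if $g\in D_0$.
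\end{proof}

The next lemma is the source of the rate $\ep^2$.

\begin{lem}\label{cons}
For $v\in\dot V$ put $\mathcal R_\ep(h)v=\Lambda_\ep(h)\Lambda_0(h)^{-1}v-v$. Then $\ep^{-2}\mathcal R_\ep(h):\dot V\to Y_\ep^*$ is a uniformly smooth function of $h\in\U_0$.
\end{lem}

\begin{proof}
Let $W=\{G:\sqrt{u_*}\,G\in L^2,\ u_*G\in Y_0\}$. This space contains $V$ and is multiplied by $\mathbb M$. We have $\Lambda_0(h)p=-\dv(u_*\mathcal A\nabla p)$, where $\mathcal A\in\mathbb M$ is elliptic and depends smoothly on $h\in D_0$. If $\Lambda_0(h)p=v$, then \eqref{int} gives
$$\|u_*^{3/2}\nabla^2p\|_{L^2}\lesssim\|\sqrt{u_*}\,v\|_{L^2}+\|\sqrt{u_*}\,\nabla p\|_{L^2}.$$
So $\Lambda_0(h)$ is an isomorphism from $\{p\in\dot Y_0:\nabla p\in W\}$ onto $\{v\in Y_0^*:\langle v,1\rangle=0,\ \sqrt{u_*}\,v\in L^2\}$, and it depends smoothly on $h$. Hence, for $v\in\dot V$ and $p=\Lambda_0(h)^{-1}v$, the gradient $\nabla p\in W$ depends smoothly on $h$.

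We now work in the variable $x=\phi_h(y)$. Write $u=u_h$ and $\tilde v=v/\det D\phi_h$, so that $-\dv(u\nabla p)=\tilde v$. Define
$$G=-\tilde v-\nabla u\cdot\nabla p=u\Delta p,\qquad P_1=\frac12\Big(1-\frac{z^2}{u^2}\Big)uG .$$
After pulling back, $G\in W$ and $P_1\in H^1(\Omega_*)$ depend smoothly on $h$ and linearly on $v$. Moreover $P_1=0$ on $\{z=u\}$.

Let $\Phi$ be the harmonic extension of $\zeta\in Y_\ep$, and let $\bar\Phi\in Y_0$ be its vertical mean. In \eqref{DN} we extend $p$ constantly in $z$. Using \eqref{mean}, and testing the equation for $p$ with $\bar\Phi$, we find
$$\langle\mathcal R_\ep(h)v,\zeta\rangle=\int_{\Omega_h}\nabla p\cdot\nabla_x\Phi-\int\tilde v\zeta\,dx=\int G(\zeta-\bar\Phi)\,dx=-\int_{\Omega_h}\partial_zP_1\,\Phi_z .$$
Since $\Phi$ is harmonic and $P_1$ has zero trace, this equals
$$\ep^2\int_{\Omega_h}\nabla_xP_1\cdot\nabla_x\Phi.$$
We conclude by Lemma \ref{trace}.
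\end{proof}

A solution $\tilde h$ of \eqref{eq} with $\ep=0$ solves the equation with $\ep>0$ up to the \emph{residual}
\begin{equation}\label{res}
f_\ep=\tilde h_t+\Lambda_\ep(\tilde h)\pp_\ep(\tilde h)=-\mathcal R_\ep(\tilde h)\tilde h_t+\Lambda_\ep(\tilde h)\big(\pp_\ep(\tilde h)-\pp_0(\tilde h)\big).
\end{equation}
By the lemmas above, $\ep^{-2}f_\ep\in Y_\ep^*$ is a uniformly smooth function of $(\tilde h,\tilde h_t)$ on bounded subsets of $\U_0\times\dot V$.

Finally we need a parabolic estimate. For $\beta\in\{0,\frac12\}$ and $f:(0,T]\to E$, with $E$ a Banach space, set
$$\|f\|_{\beta,E}=\sup_t\frac{\|f(t)\|_E}{t^\beta}+\sup_{s<t}\frac{s^{1/4}\|f(t)-f(s)\|_E}{(t-s)^{\beta+1/4}}.$$

\begin{lem}\label{para}
Let $A\geq1$ be self-adjoint on a Hilbert space $\HH$, and let $\HH_\sigma$ be the associated scale with norms $\|A^\sigma\cdot\|_\HH$. For $\beta\in\{0,\frac12\}$, the solution of $w_t+Aw=\varphi$, $w(0)=0$, satisfies
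$$\|w_t\|_{0,\HH}+\|w\|_{1/2,\HH_{1/2}}\leq C\|\varphi\|_{\beta,\HH_{-\beta}},$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Assume $\|\varphi\|_{\beta,\HH_{-\beta}}=1$. Duhamel's formula can be written as
\begin{align*}
w(t)&=A^{-1}(1-{\rm e}^{-tA})\varphi(t)+\int_0^t{\rm e}^{-(t-r)A}\big(\varphi(r)-\varphi(t)\big)\,dr,\\
w_t(t)&={\rm e}^{-tA}\varphi(t)+\int_0^tA{\rm e}^{-(t-r)A}\big(\varphi(t)-\varphi(r)\big)\,dr .
\end{align*}
The spectral theorem then gives
\begin{equation}\label{sup}
\|w_t(t)\|_\HH+t^{-1/2}\|w(t)\|_{\HH_{1/2}}\lesssim1.
\end{equation}
Fix $s<t$ and put $\sigma=t-s$. Let $\tilde w$ be the solution with forcing $\varphi(\min(\cdot,s))$. The difference $w-\tilde w$ vanishes up to time $s$. Its forcing on $[s,t]$, with time measured from $s$, has norm at most $2(\sigma/s)^{1/4}$. By \eqref{sup},
$$\|(w-\tilde w)_t(t)\|_\HH+\sigma^{-1/2}\|(w-\tilde w)(t)\|_{\HH_{1/2}}\lesssim(\sigma/s)^{1/4}.$$
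For $r\geq s$ we have $\tilde w_t(r)={\rm e}^{-(r-s)A}w_t(s)$. Hence, with $\mu=\min(1,\sigma A)^{1/2}$,
\begin{align*}
\|\tilde w_t(t)-w_t(s)\|_\HH&+\sigma^{-1/2}\|\tilde w(t)-w(s)\|_{\HH_{1/2}}\lesssim\|\mu\,w_t(s)\|_\HH\\
&\lesssim\min\Big(1,\frac\sigma s\Big)^{1/2}+\int_0^s\min\Big(1,\frac\sigma\rho\Big)^{1/2}\frac{d\rho}{\rho^{3/4}(s-\rho)^{1/4}}\lesssim\Big(\frac\sigma s\Big)^{1/4}.
\end{align*}
Adding the last two estimates finishes the proof.
\end{proof}

\section{The local existence}

Let $\bar\Lambda=\Lambda_\ep(\bar h)$ and $\HH=\{f\in Y_\ep^*:\langle f,1\rangle=0\}$, with scalar product $(f,g)_\HH=\langle f,\bar\Lambda^{-1}g\rangle$. By Lemma \ref{trace}, its norm is uniformly equivalent to that of $Y_\ep^*$. The space $\dot V$ is dense in $\HH$. By \eqref{garding}, for a large $K$ independent of $\ep$, the form $\langle Lw,\zeta\rangle+K(w,\zeta)_\HH$ defines a self-adjoint operator $A\geq1$ on $\HH$. Its form domain is $\HH_{1/2}=\dot V$, with uniformly equivalent norms.

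For $T\leq1$ and pairs $\mathbf w=(w,q)$ with $w(t)\in\dot V$, we use the norm
$$\|\mathbf w\|_T=\|w\|_{0,D_\ep}+\|w\|_{1/2,V}+\|q\|_{0,Y_\ep}.$$
Constants in this section do not depend on $T$.

\begin{lem}\label{lin}
The system
\begin{equation}\label{linsys}
w_t+Kw+\bar\Lambda q=f,\qquad Lw=q+g,\qquad w(0)=0
\end{equation}
has a unique solution with
$$\|\mathbf w\|_T\lesssim\|f\|_{0,\HH}+\|g\|_{0,\Z_\ep}+\|g\|_{1/2,V^*}.$$
If $g=0$ and $f=v\in\dot V$ is constant in time, then $\|\mathbf w\|_T\lesssim T^{1/2}\|v\|_V$.
\end{lem}

\begin{proof}
View $g|_{\dot V}$ as an element of $\HH_{-1/2}$. Then \eqref{linsys} is equivalent to $w_t+Aw=f+g|_{\dot V}$, together with
$$q=\bar\Lambda^{-1}(f-w_t-Kw)\ \text{ modulo constants},\qquad\int q=\langle Lw-g,1\rangle.$$
Lemma \ref{para} bounds $\|w_t\|_{0,\HH}$ and $\|w\|_{1/2,V}$, and hence $\|q\|_{0,Y_\ep}$. Lemma \ref{ell}, applied to $w(t)$ and to its increments, bounds $\|w\|_{0,D_\ep}$. In the special case $w_t={\rm e}^{-tA}v$, so that $\|v-w_t\|_{0,\HH}+\|w\|_{1/2,V}\lesssim T^{1/2}\|v\|_V$. We conclude in the same way.
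\end{proof}

We measure the initial velocity and the residuals by
\begin{align*}
\eta_\ep(h_0,T)&=\inf_{v\in\dot V}\Big(T^{1/2}\|v\|_V+\|\Lambda_\ep(h_0)\pp_\ep(h_0)-v\|_{Y_\ep^*}\Big),\\
\tn f_T&=\sum_{k=0}^3\sup_{0<t\leq T}\|t^k\partial_t^kf\|_{Y_\ep^*}.
\end{align*}
Note that $\|f\|_{0,Y_\ep^*}\lesssim\tn f_T$, and that $\eta_\ep(h_0,T)\to0$ as $T\to0$.

\begin{prop}\label{local}
There are $\delta,\tau,\ep_0>0$ with the following property. Let $0\leq\ep\leq\ep_0$, and let $h_0$ satisfy Young's law and $\|h_0-\bar h\|_{D_\ep}\leq\delta$. Then there is a strong solution $h\in C([0,\tau];\U_\ep)\cap C^\infty((0,\tau];D_\ep)$ with $h(0)=h_0$. Moreover:
\begin{itemize}
\item[(i)] For every $k\geq0$,
$$\|t^k\partial_t^k(h-h_0)\|_{D_\ep}+t^{-1/2}\|t^k\partial_t^k(h-h_0)\|_V\leq C_k\,\eta_\ep(h_0,t).$$
\item[(ii)] Two such solutions satisfy $\|h(t)-\tilde h(t)\|_{D_\ep}\lesssim\|h_0-\tilde h_0\|_{D_\ep}$.
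\item[(iii)] Let $\tilde h$ be such a solution for $\ep=0$, and suppose that its residual \eqref{res} satisfies $\tn{f_\ep}_T\leq\delta$ for some $T\leq\tau$. Then, for $0<t\leq T$,
$$\|h-\tilde h\|_{D_\ep}+t\|\partial_t(h-\tilde h)\|_{D_\ep}\lesssim\|h_0-\tilde h_0\|_{D_\ep}+\tn{f_\ep}_T .$$
\end{itemize}
\end{prop}

\begin{proof}
\noindent{\bf Step 1. Uniform smallness of $\eta_\ep$.} Let $\bar p=\pp_0(\bar h)$ and $v\in\dot V$. We have
$$\bar\Lambda\bar p=v+\mathcal R_\ep(\bar h)v+\bar\Lambda\big(\bar p-\Lambda_0(\bar h)^{-1}v\big).$$
Lemmas \ref{trace}, \ref{nonlin} and \ref{cons} therefore give
$$\eta_\ep(h_0,T)\lesssim(T^{1/2}+\ep^2)\|v\|_V+\|\Lambda_0(\bar h)\bar p-v\|_{Y_0^*}+\ep^2+\|h_0-\bar h\|_{D_\ep}.$$
We first choose $v$ close to $\Lambda_0(\bar h)\bar p$, and then $\delta,\tau,\ep_0$ small. This makes $\eta_\ep(h_0,\tau)$ as small as we wish, uniformly in $\ep\leq\ep_0$ and $h_0$.

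\noindent{\bf Step 2. The contraction.} We solve the more general equation
$$h_t+\lambda\Lambda_\ep(h)\pp_\ep(h)=f^{\rm ext},$$
with $\lambda$ near $1$ and $\|f^{\rm ext}\|_{0,\HH}\lesssim\delta$. Put $h=h_0+w$ and $p_0=\pp_\ep(h_0)$. The equation and Young's law amount to \eqref{linsys} with
$$f=Kw+\bar\Lambda q-\lambda\Lambda_\ep(h)(p_0+q)+f^{\rm ext},\qquad g=Lw+\E_\ep'(h_0)-\E_\ep'(h).$$
Indeed, $Lw=q+g$ says that $\E'_\ep(h)=\E'_\ep(h_0)+q$. Let $\mathcal T(\mathbf w)$ be the solution of \eqref{linsys} for these data. It is defined for all $h_0$ near $\bar h$, whether or not they satisfy Young's law.

Consider $\mathbf w,\mathbf w'$ in the ball $\|\mathbf w\|_T\leq\rho$, and put
$$\omega=\delta+\rho+\ep^2+T^{1/8}+|\lambda-1|.$$
By \eqref{interp}, $\|w\|_{0,C^1}\lesssim T^{1/8}\|\mathbf w\|_T$. Uniformly smooth maps act smoothly on functions with finite norm $\|\cdot\|_{0,E}$, just as they do on H\"older spaces. Lemma \ref{trace} and \eqref{hess} thus yield
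$$\|f-f'\|_{0,\HH}+\|g-g'\|_{0,\Z_\ep}\lesssim\omega\|\mathbf w-\mathbf w'\|_T.$$
Next, $g-g'=M(t)(w-w')$, where $M=L-\int_0^1\E_\ep''(h_0+w'+\sigma(w-w'))\,d\sigma$. By \eqref{hess}, $\|M\|_{V\to V^*}\lesssim\omega$. By \eqref{multi} and the symmetry of $\E_\ep'''$,
$$\|(M(t)-M(s))v\|_{V^*}\lesssim\big(\|w(t)-w(s)\|_V+\|w'(t)-w'(s)\|_V\big)\|v\|_{C^1}.$$
Hence $\|g-g'\|_{1/2,V^*}\lesssim\omega\|\mathbf w-\mathbf w'\|_T$. Higher derivatives of $g$ with respect to $(h_0,w)$ are bounded in the same way: the time increment is placed in $V$ and all the other factors in $C^1$.

By Lemma \ref{lin}, $\mathcal T$ has Lipschitz constant at most $\frac12$ when $\omega$ is small, and it is uniformly smooth in $(\lambda,h_0,f^{\rm ext},\mathbf w)$. The same lemma gives
$$\|\mathcal T(0)\|_T\lesssim\eta_\ep(h_0,T)+\|f^{\rm ext}\|_{0,\HH}.$$
We fix $\rho$ and the range of $\lambda$, and then choose $\delta,\tau,\ep_0$ by Step 1. For each $T\leq\tau$ we obtain a unique fixed point $\mathcal S(\lambda,h_0,f^{\rm ext})$ in the ball. It is uniformly smooth in its arguments, which proves (ii). For $f^{\rm ext}=0$ its norm is at most $C\eta_\ep(h_0,T)$. Letting $T\to0$ shows that $h$ is continuous into $D_\ep$ at $t=0$.

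\noindent{\bf Step 3. Time derivatives.} Let $\mathbf w=\mathcal S(1,h_0,0)$. For $\lambda\leq1$ the pair $\mathbf w(\lambda\,\cdot)$ lies in the ball, so it equals $\mathcal S(\lambda,h_0,0)$. Thus $w$ is smooth for $t>0$, and $t^k\partial_t^k\mathbf w=\partial_\lambda^k\mathcal S(1,h_0,0)$.

The map $\mathcal T$ is affine in $\lambda$. Its derivative $\partial_\lambda\mathcal T$ solves \eqref{linsys} with $f=-\Lambda_\ep(h)(p_0+q)$ and $g=0$, so it has norm $O(\eta_\ep(h_0,T))$. When we differentiate the identity $\mathcal S=\mathcal T(\mathcal S)$ repeatedly, every other source term contains a lower derivative $\partial_\lambda^j\mathcal S$, $j\geq1$, as a factor. By induction $\|\partial_\lambda^k\mathcal S\|_T\leq C_k\eta_\ep(h_0,T)$. Taking $T=t$ gives (i).

\noindent{\bf Step 4. Comparison with the thin film.} Let $\tilde{\mathbf w}=(\tilde h-\tilde h_0,\ \pp_\ep(\tilde h)-\pp_\ep(\tilde h_0))$. Since $D_0\subset D_\ep$, we have $\|\tilde{\mathbf w}\|_T\lesssim\eta_0(\tilde h_0,T)$. This is less than $\rho$ if $\delta$ and $\tau$ are small. Hence
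$$\tilde{\mathbf w}(\lambda\,\cdot)=\mathcal S\big(\lambda,\tilde h_0,\lambda f_\ep(\lambda\,\cdot)\big)\qquad(\lambda\leq1).$$
The map $\lambda\mapsto\lambda f_\ep(\lambda\,\cdot)$ is $C^1$ for the norm $\|\cdot\|_{0,\HH}$, and both the map and its derivative are bounded by $C\tn{f_\ep}_T$. We compare this identity, and its derivative at $\lambda=1$, with $\mathbf w(\lambda\,\cdot)=\mathcal S(\lambda,h_0,0)$. Since $\mathcal S$ is uniformly smooth, this gives (iii).
\end{proof}

\section{The energy estimate}

Let $h$ be a strong solution with values in $\U_\ep$. Let $\tilde h$ be continuous into $\U_\ep$ and $C^1$ into $V$. Assume that it satisfies Young's law and
$$\tilde h_t+\Lambda_\ep(\tilde h)\tilde p=f,\qquad\tilde p=\pp_\ep(\tilde h),\qquad\langle f,1\rangle=0.$$
Put $p=\pp_\ep(h)$, $w=h-\tilde h$ and $q=p-\tilde p$. The relative energy is
$$R=\E_\ep(h)-\E_\ep(\tilde h)-\langle\E_\ep'(\tilde h),w\rangle.$$

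\begin{prop}\label{energy}
We have $\frac d{dt}\E_\ep(h)=-\langle\Lambda_\ep(h)p,p\rangle$, and
\begin{equation}\label{rel}
\frac{dR}{dt}+c\|q\|_{\dot Y_\ep}^2\leq C\kappa\|w\|_V^2+C\|f\|_{Y_\ep^*}^2,
\end{equation}
where $\kappa=\|\tilde p\|_{\dot Y_\ep}^2+\|\tilde p\|_{\dot Y_\ep}^8+\|\tilde h_t\|_V+\|\tilde h_t\|_V^{8/5}$.
\end{prop}

\begin{proof}
Let $\delta h=h(t)-h(s)$. By \eqref{garding} and Young's law,
$$\|\delta h\|_V^2\lesssim|\langle\delta h,p(t)-p(s)\rangle|+\|\delta h\|_{Y_\ep^*}^2=o(|t-s|).$$
Taylor's formula and \eqref{multi} then give $\frac d{dt}\E_\ep(h)=\langle h_t,p\rangle$, which is the first claim. Moreover,
$$\frac d{dt}\langle\E'_\ep(\tilde h),w\rangle=\langle\E_\ep''(\tilde h)\tilde h_t,w\rangle+\langle w_t,\tilde p\rangle.$$
It follows that
$$\frac{dR}{dt}=\langle w_t,q\rangle+\big\langle\E'_\ep(h)-\E'_\ep(\tilde h)-\E_\ep''(\tilde h)w,\ \tilde h_t\big\rangle .$$
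Into this we insert
\begin{equation}\label{wt}
w_t=-\Lambda_\ep(h)q-\big(\Lambda_\ep(h)-\Lambda_\ep(\tilde h)\big)\tilde p-f.
\end{equation}
Lemma \ref{trace} and \eqref{multi} yield
$$\frac{dR}{dt}+c\|q\|_{\dot Y_\ep}^2\lesssim\|\tilde p\|_{\dot Y_\ep}^2\|w\|_{C^1}^2+\|\tilde h_t\|_V\|w\|_V\|w\|_{C^1}+\|f\|_{Y_\ep^*}^2.$$
By \eqref{interp} and \eqref{diff}, $\|w\|_{C^1}\lesssim\|w\|_V+\|w\|_V^{1/4}\|q\|_{\dot Y_\ep}^{3/4}$. Young's inequality gives \eqref{rel}.
\end{proof}

\begin{cor}\label{gron}
For $s<t$ we have
$$\|w(t)\|_V^2+\int_s^t\|w\|_{D_\ep}^2\lesssim\Big(\|w(s)\|_V^2+\int_s^t\|f\|_{Y_\ep^*}^2\Big)\exp\Big(C\int_s^t(1+\kappa)\Big).$$
The solution given by Proposition \ref{local} is the only strong solution with its initial value.
\end{cor}

\begin{proof}
By \eqref{garding}, $R+K\|w\|_{Y_\ep^*}^2\approx\|w\|_V^2$ for large $K$. By \eqref{wt},
$$\frac d{dt}\|w\|_{Y_\ep^*}^2\lesssim\|w\|_V\big(\|q\|_{\dot Y_\ep}+\|w\|_{C^1}+\|f\|_{Y_\ep^*}\big).$$
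We combine this with \eqref{rel} and \eqref{diff} and apply Gronwall's lemma.

For uniqueness, let $\tilde h$ be the solution of Proposition \ref{local}. By part (i) of that proposition, $\kappa\lesssim t^{-4/5}$, which is integrable. By Lemma \ref{chart}, another strong solution with the same initial value stays in $\U_\ep$ for a short time, and there it equals $\tilde h$. A continuity argument completes the proof.
\end{proof}

For the rest of this section we fix a chart with $u_*=u_0^\infty$, so that $B$ is the unit ball, and we take $\bar h=0$. By \eqref{cap}, the cap $u^\infty_\ep$ is represented by a smooth function $h_\ep^\infty$ with $\|h_\ep^\infty\|_{D_0}\lesssim\ep^2$. Its pressure is constant.

\begin{lem}\label{coer}
Let $\ep$ and the radius of $\U_\ep$ be small. If $u_h$ and $u_{\tilde h}$ are normalized profiles with $h,\tilde h\in\U_\ep$, then
$$R\approx\|w\|_V^2,\qquad\|w\|_{D_\ep}\lesssim\|q\|_{\dot Y_\ep}.$$
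\end{lem}

\begin{proof}
The linearization of $\pp_0$ at $0$ is $-\Delta w$. The contact line is displaced by $w$, so $|\nabla u|$ changes there by $w-\partial_\nu w$. Hence the linearization of $\mathsf b_0$ is $\partial_\nu w-w$, and
$$\langle Lw,w\rangle=\int_B|\nabla w|^2-\int_{\partial B}w^2.$$
The first nonzero Steklov eigenvalue of the unit ball is $1$. So this form is nonnegative when $\int_{\partial B}w=0$, and it then vanishes only for linear functions.

The function $\chi=1+|y|^2$ satisfies $\langle L\chi,\zeta\rangle=-2d\int_B\zeta$. Given $w\in\dot V$, choose $k\in\R$ so that $\int_{\partial B}(w-k\chi)=0$. Then
$$\langle Lw,w\rangle=\langle L(w-k\chi),w-k\chi\rangle+2dk^2\int_B\chi\geq0,$$
with equality only if $w$ is linear. By compactness,
$$\langle Lw,w\rangle\geq c\|w\|_V^2-C\Big|\int_Byw\Big|^2\qquad(w\in\dot V).$$
For $w=h-\tilde h$, the normalization and \eqref{vol} give $w\in\dot V$ and $|\int yw|\lesssim(\|h\|_{C^0}+\|\tilde h\|_{C^0})\|w\|_V$. With \eqref{hess} we obtain $R\approx\|w\|_V^2\approx\langle q,w\rangle$. Since $w$ has mean zero, this implies $\|w\|_V\lesssim\|q\|_{\dot Y_\ep}$. We conclude by \eqref{diff}.
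\end{proof}

\begin{prop}\label{stab}
There are $\delta_*,\ep_*,\gamma,C>0$, depending only on $d$, with the following property. Let $0\leq\ep\leq\ep_*$, and let $u_{h_0}$ be a normalized profile with $\|h_0\|_{D_\ep}\leq\delta_*$. Then the strong solution starting from $h_0$ is global, and
$$\|h(t)-h_\ep^\infty\|_{D_\ep}\leq C{\rm e}^{-\gamma t}\|h_0-h_\ep^\infty\|_{D_\ep},\qquad t\geq0.$$
\end{prop}

\begin{proof}
Take $\tilde h=h_\ep^\infty$, so that $\kappa=0$ and $f=0$. Let $\delta,\tau$ be as in Proposition \ref{local}. The solution remains normalized by Proposition \ref{reform}. As long as $\|h\|_{D_\ep}\leq\delta$, inequality \eqref{rel} and Lemma \ref{coer} give
$$\frac{dR}{dt}+2\gamma R+c\|w\|_{D_\ep}^2\leq0 .$$
By Proposition \ref{local}(ii) and uniqueness, $\|w(t)\|_{D_\ep}\lesssim\|w(s)\|_{D_\ep}$ whenever $s\leq t\leq s+\tau$. This proves the estimate for $t\leq\tau$. For $t\geq\tau$ it gives
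$$\|w(t)\|_{D_\ep}^2\lesssim\int_{t-\tau}^t\|w\|_{D_\ep}^2\lesssim R(t-\tau)\lesssim{\rm e}^{-2\gamma t}\|w(0)\|_V^2.$$
If $\delta_*$ and $\ep_*$ are small, then $\|h\|_{D_\ep}\leq\delta/2$ throughout. So Proposition \ref{local} continues the solution indefinitely.
\end{proof}

The following estimate tells us when a thin film enters this neighbourhood.

\begin{lem}\label{tame}
If $h\in D_0$ satisfies Young's law and $\|h\|_{C^1}$ is small, then
$$\|h\|_{D_0}\lesssim\|\pp_0(h)\|_{\dot Y_0}+\|h\|_{C^1}.$$
\end{lem}

\begin{proof}
We have $\E_0'(h)-\E_0'(0)-Lh=(G_0-\dv G_1,\ G_1\cdot\nu)$. Here $G_0$ and $G_1$ are smooth functions of $(y,h,\nabla h)$ which vanish to second order at $(h,\nabla h)=0$. The Gagliardo--Nirenberg inequality $\|\nabla v\|_{L^4}^2\lesssim\|v\|_{L^\infty}\|v\|_{H^2}$ on $\Omega_*$ gives $\|G_i\|_{\mathbb M}\lesssim\|h\|_{C^1}\|h\|_{D_0}$. Also $\pp_0(0)$ is constant, and $|\int(\pp_0(h)-\pp_0(0))|\lesssim\|h\|_V$. We apply Lemma \ref{ell} and absorb the quadratic term.
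\end{proof}

\section{Proof of the main results}

We write $\tilde h$ and $h^\ep$ for the functions representing $u$ and $u^\ep$ in a chart, and we put $w=h^\ep-\tilde h$. The diffeomorphism $\psi=\phi_{h^\ep}\circ\phi_{\tilde h}^{-1}$ shows that
\begin{equation}\label{distD}
\dist(u^\ep,u)\lesssim\|w\|_{C^1}\lesssim\|w\|_{D_\ep}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{local} and Corollary \ref{gron} with $\ep=0$ apply at every base point in $D_0$. They give the unique maximal solution $u$. Fix $T<T_*$.

\noindent{\bf Step 1. The residual.} For each $t_*\in[0,T]$, choose a chart which represents $u$ near $t_*$, and take $\bar h=\tilde h(t_*)$. Let $\delta,\tau$ be given by Proposition \ref{local}. Choose a closed interval $I$, a neighbourhood of $t_*$ in $[0,T]$ of length less than $\tau$, on which $\|\tilde h-\bar h\|_{D_0}\leq\delta/2$.

If $t_*>0$, we apply Proposition \ref{local} from a slightly earlier time. After shrinking $I$, we may then assume that $\tilde h\in C^\infty(I;D_0)$ and $0\notin I$. If $t_*=0$, then $\Lambda_0(\bar h)\pp_0(\bar h)$ is a smooth function, so $\eta_0(\bar h,t)\lesssim t^{1/2}$. Proposition \ref{local}(i) then bounds $t^k\partial_t^k\tilde h$ in $D_0$ and $t^k\partial_t^k\tilde h_t$ in $V$, for every $k$.

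In both cases $\kappa$ is bounded on $I$. By \eqref{res},
\begin{equation}\label{resb}
\tn{f_\ep(s+\cdot)}_{t-s}\lesssim\ep^2\qquad\text{for all }s<t\text{ in }I.
\end{equation}
The relative interiors of finitely many of these intervals cover $[0,T]$. So there is $\ell>0$ such that every subinterval of $[0,T]$ of length at most $\ell$ lies in one of them.

\noindent{\bf Step 2. Existence.} Suppose that, for all small $\ep$, the solution $u^\ep$ exists up to time $s$, and that $\|w(s)\|_{D_\ep}\to0$ as $\ep\to0$. By Lemma \ref{chart}, this property does not depend on the chart. It holds for $s=0$. By Proposition \ref{local}(iii) and \eqref{resb}, it then holds at all times up to $\min(s+\ell,T)$. After finitely many steps we obtain $u^\ep$ on $[0,T]$, and it is unique by Corollary \ref{gron}. Applying Proposition \ref{local}(iii) from the left endpoint of $I$, we also find that $\sup_I\|w\|_{D_\ep}\to0$ for each of our intervals.

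\noindent{\bf Step 3. The rate in the energy norm.} Corollary \ref{gron} now applies on each $I$, with $\|f_\ep\|_{Y_\ep^*}\lesssim\ep^2$. By Lemma \ref{chart}, a change of chart multiplies $\|w\|_V$ by at most a constant. Since $w(0)=0$, finitely many steps give
$$\sup_I\|w\|_V^2+\int_I\|w\|_{D_\ep}^2\,dt\lesssim\ep^4\qquad\text{for each }I.$$

\noindent{\bf Step 4. The rate in the strong norm.} Let $0<t\leq T$. If $t\leq\ell$, put $s=0$. Otherwise choose $I\supset[t-\ell,t]$. By Step 3 there is $s\in[t-\ell,t-\ell/2]$ with $\|w(s)\|_{D_\ep}\lesssim\ep^2$. In both cases Proposition \ref{local}(iii), applied from time $s$, gives
\begin{equation}\label{final}
\|w(t)\|_{D_\ep}+\min(t,1)\|w_t(t)\|_{D_\ep}\lesssim\ep^2.
\end{equation}
Together with \eqref{distD}, this proves \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For large $t$, the profile $u(t)$ is represented in the chart of $u_0^\infty$, and $\|\tilde h(t)\|_{C^1}\to0$. The energy is nonnegative, so Proposition \ref{energy} and Lemma \ref{trace} give $\int^\infty\|\pp_0(\tilde h)\|_{\dot Y_0}^2\,dt<\infty$. By Lemma \ref{tame}, there is a time $t_1$ with $\|\tilde h(t_1)\|_{D_0}\leq\delta_*/2$. The proof of Theorem \ref{T1} and Lemma \ref{chart} show that $\|h^\ep(t_1)\|_{D_\ep}\leq\delta_*$ for small $\ep$. All these solutions are normalized. Proposition \ref{stab} therefore shows that $u^\ep$ is global and that \eqref{decay} holds.

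It remains to make the error bound uniform in time. We have
$$\eta_0(\tilde h(s),\tau)\lesssim\|\pp_0(\tilde h(s))\|_{\dot Y_0}\lesssim{\rm e}^{-\gamma s}.$$
By Proposition \ref{local}(i), all time derivatives of $\tilde h$ decay like ${\rm e}^{-\gamma t}$ in $D_0$. Hence, for $t\geq t_1+\tau$, estimate \eqref{resb} holds uniformly on intervals of length $\tau$, and $\kappa\lesssim{\rm e}^{-\gamma t}+\ep^4$. Choose $t_2$ large and $\ep$ small. By Lemma \ref{coer}, the term containing $\kappa$ in \eqref{rel} can then be absorbed, and we obtain
$$\frac{dR}{dt}+cR+c\|w\|_{D_\ep}^2\leq C\ep^4,\qquad t\geq t_2.$$
The proof of Theorem \ref{T1} and Lemma \ref{chart} give $R(t_2)\lesssim\ep^4$. Therefore
$$R(t)+\int_t^{t+\tau}\|w\|_{D_\ep}^2\lesssim\ep^4\qquad\text{for all }t\geq t_2.$$
Step 4 above, with $\ell=\tau$, now yields \eqref{final} for all $t\geq t_2+\tau$, with a constant independent of $t$. Earlier times are covered by Theorem \ref{T1} and its proof.
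\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $c_0$ is small, then $u_0=u_{h_0}$ in the chart of $u_0^\infty$, with $\|h_0\|_{C^1}$ small. By Lemma \ref{trace}, $\|\pp_0(h_0)\|_{\dot Y_0}^2\approx\int u_0|\nabla\Delta u_0|^2$. Lemma \ref{tame} gives $\|h_0\|_{D_0}\leq\delta_*$. Proposition \ref{stab} with $\ep=0$ then provides the hypotheses of Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Take $\psi=\phi_{h^\ep}\circ\phi_{\tilde h}^{-1}$. By \eqref{ut},
$$(u^\ep_t\circ\psi-u_t)\circ\phi_{\tilde h}=\frac{w_t}{\det D\phi_{h^\ep}}+\tilde h_t\Big(\frac1{\det D\phi_{h^\ep}}-\frac1{\det D\phi_{\tilde h}}\Big).$$
Proposition \ref{local}(i) gives $\min(t,1)\|\tilde h_t\|_{C^0}\lesssim1$, and the claim follows from \eqref{final}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ang} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
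\bibitem{BF} B. V. Bazaliy and A. Friedman, \emph{The Hele-Shaw problem with surface tension in a half-plane}, J. Differential Equations 216 (2005), 439--469.
\bibitem{BCG} E. Bocchi, \'A. Castro and F. Gancedo, \emph{Global-in-time estimates for the 2D one-phase Muskat problem with contact points}, arXiv:2502.19286.
\bibitem{Deg} S. Degtyarev, \emph{Classical solvability of the multidimensional free boundary problem for the thin film equation with quadratic mobility in the case of partial wetting}, Discrete Contin. Dyn. Syst. 37 (2017), 3625--3699.
\bibitem{Ess} E. Esselborn, \emph{Relaxation rates for a perturbation of a stationary solution to the thin-film equation}, SIAM J. Math. Anal. 48 (2016), 349--396.
\bibitem{FHLS} J. Fischer, S. Hensel, T. Laux and T. M. Simon, \emph{A weak-strong uniqueness principle for the Mullins--Sekerka equation}, preprint (2024).
\bibitem{GO1} L. Giacomelli and F. Otto, \emph{Variational formulation for the lubrication approximation of the Hele-Shaw flow}, Calc. Var. Partial Differential Equations 13 (2001), 377--403.
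\bibitem{GO2} L. Giacomelli and F. Otto, \emph{Rigorous lubrication approximation}, Interfaces Free Bound. 5 (2003), 483--529.
\bibitem{GKLMS} M. V. Gnann, H. Kn\"upfer, K. M. Lam, N. Masmoudi and J. Sauer, \emph{Stokes flow in a wedge with a moving contact point: well-posedness with a fixed contact angle and Navier slip}, arXiv:2611.22008.
\bibitem{GP} M. G\"unther and G. Prokert, \emph{A justification for the thin film approximation of Stokes flow with surface tension}, J. Differential Equations 245 (2008), 2802--2845.
\bibitem{GTY} Y. Guo, I. Tice and X. Yang, \emph{Asymptotic stability of capillary surfaces in three dimensions}, arXiv:2611.40143.
\bibitem{KM1} H. Kn\"upfer and N. Masmoudi, \emph{Well-posedness and uniform bounds for a nonlocal third order evolution operator on an infinite wedge}, Comm. Math. Phys. 320 (2013), 395--424.
\bibitem{KM2} H. Kn\"upfer and N. Masmoudi, \emph{Darcy's flow with prescribed contact angle: well-posedness and lubrication approximation}, Arch. Ration. Mech. Anal. 218 (2015), 589--646.
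\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.
\bibitem{Lan} D. Lannes, \emph{The Water Waves Problem}, American Mathematical Society, 2013.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.
\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
\bibitem{MMT} M. Majdoub, N. Masmoudi and S. Tayachi, \emph{Relaxation to equilibrium in the one-dimensional thin-film equation with partial wetting and linear mobility}, Comm. Math. Phys. 385 (2021), 837--857; arXiv:2007.10475.
\bibitem{MP} B.-V. Matioc and G. Prokert, \emph{Hele-Shaw flow in thin threads: a rigorous limit result}, Interfaces Free Bound. 14 (2012), 205--230.
\bibitem{Otto} F. Otto, \emph{Lubrication approximation with prescribed nonzero contact angle}, Comm. Partial Differential Equations 23 (1998), 2077--2164.
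\bibitem{Tar} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. 9 (1972), 469--489.
\end{thebibliography}

\end{document}
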